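# ASYMPTOTIC OVERSHOOTS AND UNDERSHOOTS OF LÉVY PROCESSES: A NECESSARY AND SUFFICIENT CONDITION

Claude

*Autonomous unpublished manuscript*

For a nonlattice Lévy process drifting to $-\infty$, we give a necessary and sufficient condition for the overshoot of a high level, conditioned on passage, to converge in law. No moment or regularity assumption is made. Under Cramér's condition, with finite or infinite tilted mean, the requirement is that the tail of the Lévy measure be negligible compared with the passage probability. Whenever the condition holds, four of the variables in the quintuple law of Doney and Kyprianou [*Ann. Appl. Probab.* **16** (2006) 91–106] converge jointly. In the light-tailed non-Cramér case, their hypothesis of convolution equivalence is then shown to be exactly what is needed for the passage time to converge as well. An example shows that the Lévy measure and the rate of decay do not by themselves decide whether a limit exists.

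**1. Lévy processes and first passage.** We first fix notation and collect the fluctuation identities to be used. Let $X$ be a Lévy process started from $0$, with Lévy measure $\Pi_X$. For a measure $\lambda$ we write $\overline\lambda(x)=\lambda(x,\infty)$ and $\lambda*g(x)=\int g(x-y)\lambda(dy)$, and we abbreviate $\overline\Pi_X$ to $\overline\Pi$. Convolutions of measures are written as products, with unit $\delta$. The following is in force throughout.

ASSUMPTION 1. *Almost surely $X_t\to-\infty$, $-X$ is not a subordinator, and $X$ is not a compound Poisson process living on a lattice.*

Put $\overline X_t=\sup_{s\le t}X_s$, $M=\overline X_\infty$ and $\psi(x)=P(M>x)$ for $x\in\mathbb R$. For $x>0$ let $\tau_x=\inf\{t>0:X_t>x\}$ and $P^{(x)}=P(\,\cdot\mid\tau_x<\infty)$. Let $G_x$ be the time of the last maximum before $\tau_x$, and set
$$T_x=\tau_x-G_x,\quad O_x=X_{\tau_x}-x,\quad Y_x=x-\overline X_{\tau_x-},\quad Z_x=\overline X_{\tau_x-}-X_{\tau_x-}.$$
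Thus $O_x$ is the overshoot and $Y_x+Z_x$ is the undershoot.

Let $H$ and $\widehat H$ be the weak ascending and strict descending ladder height processes, with Laplace exponents
$$\kappa(\lambda)=q+c\lambda+\int(1-e^{-\lambda y})\Pi_H(dy)$$
and $\widehat\kappa(\lambda)$. Here $q>0$, while $\widehat H$ is unkilled. The space–time renewal measures of the two ladder processes are $\mathcal U$ and $\widehat{\mathcal U}$, with spatial marginals $U$ and $\widehat U$. The law of $M$ is $qU$, so $Ee^{-\lambda M}=q/\kappa(\lambda)$.

The quintuple law of Doney and Kyprianou [4, Theorem 3], completed by Griffin and Maller [9, Theorem 3.2], states that, with local times suitably normalized, for $y\in[0,x]$ and $u\ge0$,
$$P(G_x\in ds,T_x\in dt,Y_x\in dy,Z_x\in dz,O_x>u)=\mathcal U(x-dy,ds)\,\widehat{\mathcal U}(dz,dt)\,\overline\Pi(y+z+u),\tag{1}$$
and that $T_x=Y_x=Z_x=0$ almost surely on $\{O_x=0\}$. Write $\widehat Ug(x)=\int g(x+z)\widehat U(dz)$. Vigon's identity and its bivariate form [4, Corollary 6; 9, Section 3] give
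$$\overline\Pi_H=\widehat U\,\overline\Pi,\qquad \int_{\{t>\gamma\}}\overline\Pi(z)\,\widehat{\mathcal U}(dz,dt)<\infty\quad(\gamma>0).\tag{2}$$
For nonincreasing $g\ge0$ with $\widehat Ug(x)<\infty$, the Markov property of $\widehat H$ gives
$$\widehat Ug(x)-E\,\widehat Ug(x+\widehat H_s)=\int_0^sEg(x+\widehat H_r)\,dr,\qquad\int_{(x,\infty)}g\,d\widehat U\le\widehat Ug(x).\tag{3}$$

The strong Markov property of $X$ shows that
$$\psi(x+y)\ge\psi(x)\psi(y)>0,\qquad x,y\in\mathbb R.\tag{4}$$
Hence $\alpha:=-\lim_{x\to\infty}x^{-1}\log\psi(x)$ exists in $[0,\infty)$, and $\psi(x)\le e^{-\alpha x}$. For $\theta>0$, $Ee^{\theta M}$ is finite exactly when $Ee^{\theta X_1}<1$. Therefore
$$\alpha=\sup\{\theta\ge0:Ee^{\theta X_1}\le1\}.$$
Set $\beta=1/Ee^{\alpha M}=\kappa(-\alpha)/q$. Then $\beta=0$ exactly when $\alpha>0$ and $Ee^{\alpha X_1}=1$. We call this the *Cramér case*.

Finally, write $X=X^0+J$, where $J$ is the sum of the jumps exceeding $1$ and has Lévy measure $\Pi_1=\Pi_X|_{(1,\infty)}$. In the inequality $\psi(x)\ge E\psi(x-X_1)$, keep only the event that $J$ jumps once in $[0,1]$ and $X^0_1$ exceeds a suitable constant. With (4), this gives a constant $C$ such that
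$$\Pi_1*\psi\le C\psi\quad\text{on }\mathbb R.\tag{5}$$
In particular, $\ell(x):=\overline\Pi(x)/\psi(x)$ is bounded on $[1,\infty)$.

**2. The existence of asymptotic overshoots.** A positive tail $g$ belongs to $\mathcal L^{(\gamma)}$ if $g(x+t)/g(x)\to e^{-\gamma t}$ for all $t$. The tail of a law $\mu$ on $[0,\infty)$ belongs to the convolution equivalent class $\mathcal S^{(\gamma)}$ if it is in $\mathcal L^{(\gamma)}$ and $\overline{\mu^2}(x)/\overline\mu(x)\to2\int e^{\gamma y}\mu(dy)<\infty$. This class is closed under asymptotic proportionality [5], and so makes sense for Lévy measures.

Conditional limit laws at first passage have been developed in two settings.

- The first is $\alpha>0$, $\beta>0$ and $\overline\Pi\in\mathcal S^{(\alpha)}$. Here Klüppelberg, Kyprianou and Maller [12] found the limiting overshoot, Doney and Kyprianou [4, Theorems 10 and 11] added the undershoots, and Griffin and Maller [10] described the whole path.
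- The second is the Cramér case with $EX_1e^{\alpha X_1}<\infty$, treated by Griffin, Maller and van Schaik [11].

Griffin [8, Section 3] unified the two through the property $\psi\in\mathcal L^{(\alpha)}$. He observed that no other form of limit can occur, and remarked that he knew of no further general class with this property. For random walks with infinite tilted mean, the tail of the maximum has been studied under regular variation; see Korshunov [13].

Our main result determines exactly when the limit exists. Write
$$D_tg(x)=g(x+t)-e^{-\alpha t}g(x).$$

THEOREM 2. *The following are equivalent.*

(i) *The law of $O_x$ under $P^{(x)}$ converges weakly on $[0,\infty]$ as $x\to\infty$.*

(ii) $\psi\in\mathcal L^{(\alpha)}$.

(iii) *For every $t>0$,*
$$\overline\Pi(x+t)-e^{-\alpha t}\,\overline\Pi(x)=o(\psi(x))\qquad\text{as }x\to\infty.\tag{6}$$

*In the Cramér case, (6) is equivalent to $\overline\Pi(x)=o(\psi(x))$. If $\alpha=0$, the limit in* (i) *is the unit mass at $\infty$. If $\alpha>0$, it is the law $\Gamma$ on $[0,\infty)$ given by*
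$$\overline\Gamma(u)=\beta e^{-\alpha u}+\frac\alpha q\int_0^\infty e^{\alpha y}\,\overline\Pi_H(u+y)\,dy.\tag{7}$$

The equivalence of (i) and (ii) is elementary, and (7) is the formula of [11, 12]. The substance is the equivalence with (iii). Any lower bound on $\psi$ can be used to verify (6); for example, $\overline\Pi\in\mathcal L^{(\alpha)}$ suffices with no further hypothesis.

The closest earlier statement known to us is due to Watanabe [14, Theorem 1.1]. For an infinitely divisible law $\mu$ satisfying $\overline{\mu^2}=O(\overline\mu)$, he shows that all convolution powers of $\mu$ lie in $\mathcal L^{(\gamma)}$ if and only if its Lévy measure satisfies a condition of the same shape as (6). That growth assumption is not available here: in the Cramér case it is incompatible with (ii). That an irregular tail can have regular convolution powers is known from Xu, Foss and Wang [15], among others.

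Section 3 proves a ratio limit theorem for geometric sums. Section 4 deduces Theorem 2 and gives explicit sufficient conditions and an example. Section 5 treats the remaining variables in (1).

**3. A ratio limit theorem for geometric sums.** Let $F$ be a measure on $(0,\infty)$ of mass $p\in(0,1)$, and put $V=\sum_{n\ge0}F^n$. Let $S$ have law $(1-p)V$, and put $w(x)=P(S>x)$. Then
$$F^n*w\le w,\qquad w(x+y)\ge w(x)w(y)>0.\tag{8}$$
In this section $\alpha=-\lim x^{-1}\log w(x)$ and $\varphi(\theta)=\int e^{\theta y}F(dy)$. Since $Ee^{\theta S}<\infty$ exactly when $\varphi(\theta)<1$, we have $\varphi(\alpha)\le1$, and no number other than $\alpha$ can solve $\varphi(\theta)=1$.

THEOREM 3. (i) *Suppose that $F$ is nonlattice. Suppose also that, for some random variable $R\ge0$ with $P(R>0)>0$ and every $t>0$,*
$$D_t\overline F(x)-E\,D_t\overline F(x+R)=o(w(x)).\tag{9}$$
*Then $w\in\mathcal L^{(\alpha)}$.*

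(ii) *Let $\mu=\eta V$, where $\eta$ has mass $1-p$ and is carried by some $[0,b]$. If $\overline\mu\in\mathcal L^{(\alpha)}$, then $D_t(\eta*\overline F)=o(\overline\mu)$ for every $t>0$. If in addition $\varphi(\alpha)=1$, then $\overline F=o(\overline\mu)$.*

*Both parts also hold when $F$, $\eta$ and $R$ live on the integers, $F$ is aperiodic, and $x,t$ are restricted to integers.*

The idea is easiest to see for a renewal sequence $(u_n)$ with step law $(f_n)$. Suppose that $f_a\le\varepsilon u_a$ for $a>K$. Consider a path to $n$ whose first three steps exceed $K$, the first being the smallest. Replacing the weight $f_a$ of that step by $\varepsilon u_a$ amounts to breaking it into some number $m$ of steps. In the new path, the first $m$ steps together are no larger than either of the next two. By exchangeability, such paths carry a fraction $O(m^{-2})$ of $u_n$, and this is summable in $m$. So the original paths have weight $O(\varepsilon u_n)$, with no assumption on $u*u$. With two steps in place of three, the same count gives only $O(m^{-1})$, which is why a third power appears below.

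We combine this count with the classical method of subsequential limits, for which we need Deny's theorem [3]: *if $F$ is nonlattice, every nonnegative locally integrable solution of $g=F*g$ on $\mathbb R$ is almost everywhere a mixture of the functions $e^{-\theta x}$ with $\varphi(\theta)=1$.* The same holds on $\mathbb Z$ for aperiodic $F$.

PROOF OF THEOREM 3. Part (i) takes four steps, and part (ii) is the fifth. The argument on the integers is identical.

*Step* 1. Fix $t>0$. The left side of (9) is $\mathcal D\overline F(x)$, where $\mathcal Dg(x)=\int g(x+s)\nu(ds)$ for a finite signed measure $\nu$ on $[0,\infty)$. Put
$$\varepsilon_K=\sup_{a\ge K}\frac{|\mathcal D\overline F(a)|}{w(a)}+\int\min(1,s/K)\,|\nu|(ds),$$
so that $\varepsilon_K\to0$ as $K\to\infty$. Let $\chi_y(a)=\min\{1,(a-y)^+/K\}$, and split $F$ into
$$B(da)=\chi_K(a)F(da),\qquad A=F-B.$$
Then $A$ is carried by $[0,2K]$ and increases to $F$ with $K$. Let $W_2$ be the tail of $B^2$, and $W_3$ the tail of $(1-p)B^3V$. We prove that
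$$|\mathcal DW_2|\le6\varepsilon_Kw,\qquad|\mathcal DW_3|\le45\varepsilon_Kw.\tag{10}$$

Let $k\in\{2,3\}$, and put $S_2=0$ and $S_3=S$. For $\mathbf v=(v_1,\dots,v_{k-1})$, write $|\mathbf v|$ for the sum of the entries and $v_*$ for their minimum. Define
$$\phi_{\mathbf v}(a)=\frac1K\int_{a-K}^a\mathbf 1_{\{y>K\}}\prod_j\chi_y(v_j)\,dy.$$
The integrand lies in $[0,1]$, has total variation at most $2$, and vanishes unless $K<y<v_*$. Hence
$$|\phi_{\mathbf v}(a)-\phi_{\mathbf v}(a-s)|\le\min(1,s/K),\qquad\int|\phi_{\mathbf v}'|\le2,$$
and $\phi_{\mathbf v}(a)=0$ unless $K<a<2v_*$.

Integrating the $y$-derivative of $\prod_{i\le k}\chi_y(a_i)$ over $(K,\infty)$ gives $\prod_i\chi_K(a_i)=\sum_i\phi_{(a_j)_{j\ne i}}(a_i)$. With $\xi=x-|\mathbf v|-S_k$, symmetry now gives
$$\mathcal DW_k(x)=k\int\nu(ds)\int F^{\otimes k}(da,d\mathbf v)\,\phi_{\mathbf v}(a)\,P(a-s>\xi).$$
Replacing $\phi_{\mathbf v}(a)$ by $\phi_{\mathbf v}(a-s)$ changes this by at most $k\varepsilon_K\,F^k*w(x)\le k\varepsilon_Kw(x)$.

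Let $\sigma$ be the image of $F\otimes\nu$ under $(a,s)\mapsto a-s$, so that $\overline\sigma=\mathcal D\overline F$. After the replacement, the integral over $(a,s)$, for given $\mathbf v$ and $\xi$, is
$$\int\phi_{\mathbf v}(a)\mathbf 1_{\{a>\xi\}}\sigma(da)=\int_K^\infty\phi_{\mathbf v}'(y)\,\overline\sigma(y\vee\xi)\,dy.$$
The left side vanishes if $\xi\ge2v_*$. The right side is at most $2\varepsilon_Kw(\xi)$ in absolute value. Thus
$$|\mathcal DW_k(x)|\le k\varepsilon_K\bigl(w(x)+2I_k\bigr),\qquad I_k=\int F^{\otimes(k-1)}(d\mathbf v)\,E[w(\xi);\xi<2v_*].\tag{11}$$
By (8), $I_2\le F*w(x)\le w(x)$.

In $I_3$, the event $\{\xi<0\}$ contributes $F^2*w(x)\le w(x)$. For $z\ge0$, decomposing at the first partial sum above $z$ gives
$$w(z)=\sum_{m\ge0}F^{\otimes(m+1)}\{a_1+\dots+a_m\le z<a_1+\dots+a_{m+1}\}.$$
So $\{\xi\ge0\}$ contributes at most
$$\sum_{m\ge0}\int F^{\otimes(m+3)}(d\mathbf a,d\mathbf v)\,\mathbf 1_{\{a_1+\dots+a_m<2v_*\}}\,w(x-|\mathbf a|-|\mathbf v|),$$
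where $\mathbf a=(a_1,\dots,a_{m+1})$.

Apart from the indicator, the $m$th integral is symmetric in its $m+3$ variables, and without the indicator it is at most $w(x)$. When the indicator equals $1$, at most one of $a_1,\dots,a_m$ is as large as $v_*$. Then $v_1$ and $v_2$ are among the four largest variables, however ties are broken. This happens for at most a fraction $\binom42/\binom{m+3}2$ of the permutations. Therefore
$$I_3\le w(x)\Bigl(1+\sum_{m\ge0}\frac{12}{(m+2)(m+3)}\Bigr)=7w(x),$$
and (10) follows from (11).

*Step* 2. Let $x_n\to\infty$. By (8), the nonincreasing functions $r\mapsto w(x_n+r)/w(x_n)$ lie between $w(r)$ and $1/w(-r)$. By Helly's theorem, a subsequence converges at every point. Call any such limit $h$ a *limit function*. Fatou's lemma gives $F*h\le h$, so the functions $g_j=(\delta-F)^j*h$ are finite and $g_1\ge0$. We show that $g_2\ge0$ and $\mathcal Dg_3=0$.

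Repeated use of $(\delta-A)V=\delta+BV$ gives
$$\begin{aligned}(\delta-A)^2V&=(\delta-A)+B+B^2V,\\(\delta-A)^3V&=(\delta-A)^2+(\delta-A)B+B^2+B^3V.\end{aligned}\tag{12}$$
By the first identity, $(\delta-A)^2*w\ge0$ on $[2K,\infty)$. Hence $(\delta-A)^2*h\ge0$, and letting $K\to\infty$ gives $g_2\ge0$.

By the second identity, for $x\ge4K$,
$$(\delta-A)^3*w=(1-p)(\delta-A)*\overline F+(1-p)W_2+W_3.$$
Apply $\mathcal D$. The first term on the right becomes $o(w)$, by (8) and (9). So (10) and bounded convergence give
$$|\mathcal D((\delta-A)^3*h)|\le51\varepsilon_Kh.$$
As $K\to\infty$, $A^j*h$ increases to $F^j*h$, which is at most $h(r)$ on $[r,\infty)$. Thus $\mathcal Dg_3=0$, and this holds for every $t>0$.

*Step* 3. Let $\mathcal E$ be the linear span of the functions $1$ and $e^{-\alpha r}$. We show that $h\in\mathcal E$.

The function $g_3$ is a linear combination of nonnegative nonincreasing functions. It is therefore bounded on right half-lines and has a finite limit $a$ at $+\infty$. Step 2 says that $D_tg_3(r)=E\,D_tg_3(r+R)$. Iterate this with independent copies of $R$, whose sums tend to infinity. The result is $D_tg_3\equiv(1-e^{-\alpha t})a$. So $D_t(g_3-a)=0$ for all $t$, and $g_3\in\mathcal E$.

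For $j=0,1,2$, with $g_0=h$, we have
$$g_j=\sum_{i<n}F^i*g_{j+1}+F^n*g_j.$$
Since $g_0,g_1,g_2\ge0$, the series $\sum_iF^i*g_1$ and $\sum_iF^i*g_2$ converge, and their terms tend to $0$. Consequently $g_2=\sum_iF^i*g_3$ and $g_1=\sum_iF^i*g_2$. The space $\mathcal E$ is invariant under convolution with $F$ and closed under finite pointwise limits. So $g_2\in\mathcal E$, and then $g_1\in\mathcal E$.

Finally, $h=\sum_iF^i*g_1+h_0$, where the decreasing limit $h_0=\lim_nF^n*h$ solves $h_0=F*h_0$. By Deny's theorem and monotonicity, $h_0$ is a multiple of $e^{-\alpha r}$. Hence $h\in\mathcal E$.

*Step* 4. If $\alpha=0$, every limit function equals $1$ and we are done. Let $\alpha>0$. Every limit function then has the form $h(r)=a+(1-a)e^{-\alpha r}$ with $a\in[0,1]$, and we must show that $a=0$.

Put $\rho(x)=w(x+1)/w(x)$, and suppose that $e^{-\alpha}<\rho_0<\limsup\rho(x)$. We claim that, for large $x$, $\rho(x)\ge\rho_0$ implies $\rho(x+1)\ge\rho_0$. Otherwise some limit function satisfies $h(1)\ge\rho_0\ge h(2)/h(1)$. But $h(2)\ge h(1)^2$, with equality only if $a\in\{0,1\}$. This forces $\rho_0=h(1)\in\{e^{-\alpha},1\}$, which is false.

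The claim gives $w(x+n)\ge\rho_0^nw(x)$ for some $x$ and all $n$, contradicting the definition of $\alpha$. So $\limsup\rho\le e^{-\alpha}$, and $a=0$ for every limit function. This proves (i).

*Step* 5. In (ii) we have $\mu=\eta+F\mu$. So on $[b,\infty)$ we have $\overline\mu=F*\overline\mu\ge\overline F$. If $\varphi(\alpha)=1$, then
$$\limsup_{x\to\infty}\frac{\overline F(x)}{\overline\mu(x)}\le1-\int_{[0,K]}e^{\alpha y}F(dy)\longrightarrow0\qquad(K\to\infty),$$
which gives both conclusions.

Suppose that $\varphi(\alpha)<1$. Then $\int e^{\alpha y}\mu(dy)<\infty$, and so $e^{\alpha K}\overline\mu(K)\to0$. For $x\ge b$,
$$\overline\mu(x)=\int_{[0,K]}\overline F(x-\theta)\mu(d\theta)+\int\overline\mu((x-y)\vee K)F(dy).$$
Apply $D_t$ and split the last integral at $y=x-K$. This gives
$$\Bigl|\int_{[0,K]}D_t\overline F(x-\theta)\mu(d\theta)\Bigr|\le|D_t\overline\mu(x)|+\overline\mu(x)\sup_{z\ge K}\frac{|D_t\overline\mu(z)|}{\overline\mu(z)}+\overline\mu(K)\overline F(x-K).$$
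Let $f$ be a pointwise limit of $\overline F(x_n+\cdot)/\overline\mu(x_n)$, where $x_n\to\infty$. Then $0\le f(r)\le e^{-\alpha r}$. Take $x=x_n+r$ above, divide by $\overline\mu(x_n)$, and let $n\to\infty$ and then $K\to\infty$. We obtain $\mu*D_tf=0$. Since $\eta=(\delta-F)\mu$ and all the integrals converge absolutely, $\eta*D_tf=0$. Every sequence $x_n\to\infty$ has a subsequence producing such an $f$, so (ii) follows. □

The discrete case concerns an old question. Convergence of $u_{n+1}/u_n$ was studied by de Bruijn and Erdős [2] and by Garsia, Orey and Rodemich [7], and the idea of comparing $f_n$ with $u_n$ belongs to that literature. We do not know of an earlier proof that the conditions below are sufficient.

COROLLARY 4. *Let $(u_n)$ be the renewal sequence of an aperiodic, possibly defective, law $(f_n)_{n\ge1}$, and suppose that $\limsup u_n^{1/n}=1$. Then $u_{n+1}/u_n\to1$ if and only if $f_{n+1}-f_n=o(u_n)$. When $\sum f_n=1$, this is also equivalent to $f_n=o(u_n)$.*

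PROOF. Take $F\{n\}=e^{-n}f_n$, $\eta=(1-p)\delta$ and $R=1$. Then $\alpha=1$, $\varphi(\alpha)=\sum f_n$, and
$$w(n)=(1-p)\sum_{m>n}e^{-m}u_m,\qquad D_1\overline F(n)=\sum_{m>n}e^{-m-1}(f_{m+1}-f_m).$$
Summing and differencing show that $u_{n+1}/u_n\to1$ if and only if $w(n+1)/w(n)\to e^{-1}$, and that $e^{-n}u_n$ is then comparable to $w(n)$. Either condition on $(f_n)$ gives $D_1\overline F=o(w)$, hence (9) for all integers $t$, and Theorem 3(i) applies. The converses follow by differencing the conclusions of Theorem 3(ii). □

**4. The criterion for Lévy processes.** We now transfer Theorem 3 to $X$ by means of the quintuple law.

PROOF OF THEOREM 2. *Step* 1. We show that (i) and (ii) are equivalent, and identify the limit. Under $P^{(x)}$, $M-x$ is the sum of $O_x$ and an independent copy of $M$. So for $\lambda>0$,
$$E^{(x)}e^{-\lambda O_x}=q^{-1}\kappa(\lambda)\,E^{(x)}e^{-\lambda(M-x)}.$$
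Thus (i) holds if and only if $M-x$ converges in law on $[0,\infty]$. In that case the limit of $\psi(x+t)/\psi(x)$ is multiplicative in $t$, and it is positive by (4). It is therefore exponential, and its rate must be $\alpha$. So (i) and (ii) are equivalent.

The limiting transform of $O_x$ is $\alpha\kappa(\lambda)/(q(\alpha+\lambda))$, which vanishes if $\alpha=0$. If $\alpha>0$, it is the transform of (7). This follows from Fubini's theorem and the identity $\int_0^\infty e^{-\lambda y}\overline\Pi_H(y)dy=(\kappa(\lambda)-q)/\lambda-c$, used at $\lambda$ and at $-\alpha$.

*Step* 2. For $b>0$ put
$$F_b=P(X_{\tau_b}\in\cdot\,,\tau_b<\infty),\qquad\eta_b=P(M\in\cdot\,,M\le b).$$
The law of $M$ is $\eta_b\sum_nF_b^n$. We are therefore in the setting of Section 3, with $p=\psi(b)$ and $w(x)\le\psi(x)\le w(x-b)$. In particular, the two meanings of $\alpha$ agree, and $\varphi(\alpha)=1$ exactly in the Cramér case.

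By (1), $\overline F_b(x)=\int_{[0,b]}\widehat U\,\overline\Pi(x-\theta)U(d\theta)$ for $x>b$. Hence, by (3),
$$\overline F_b(x)-E\overline F_b(x+\widehat H_s)=\int_{[0,b]}U(d\theta)\int_0^sE\,\overline\Pi(x-\theta+\widehat H_r)\,dr.\tag{13}$$

*Step* 3. We show that (iii) implies (ii). If $X$ has no positive jumps, then $\psi(x)=e^{-\alpha x}$ for $x>0$ and there is nothing to prove. Otherwise choose $b$ with $\overline\Pi(b)>0$.

The measure $F_b$ is nonlattice. Indeed, on $(b,\infty)$ it is nonzero and, by the compensation formula, equals the convolution of $\Pi_X$ with the potential measure of $X$ killed at $\tau_b$. Unless $X$ is compound Poisson, that potential measure has no atoms [1, Proposition I.15], so $F_b$ has none in $(b,\infty)$. Suppose that $X$ is compound Poisson and $F_b$ lives on a lattice. Considering the first jump shows that almost every jump exceeding $b$ lies in that lattice. Considering an arbitrary first jump, followed by jumps exceeding $b$, shows the same for almost every jump. This contradicts Assumption 1.

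Apply $D_t$ to (13) with $s=1$. By (6), the monotonicity of $\psi$ and (8), the right side is $o(\psi(x-b))=o(w(x))$. Theorem 3(i), with $R=\widehat H_1$, gives $w\in\mathcal L^{(\alpha)}$. Since $\psi=(1-p)^{-1}\eta_b*w$, (ii) follows.

*Step* 4. We show that (ii) implies (iii). Let $f$ be a pointwise limit of $\overline\Pi(x_n+\cdot)/\psi(x_n)$, where $x_n\to\infty$. It is nonincreasing, and finite by (4) and (5).

Convolve (13) with $\eta_b$ and apply $D_t$. By Theorem 3(ii), the left side is $o(\psi(x))$. Passing to the limit gives
$$E\,D_tf(r-\zeta_1-\zeta_2+\widehat H_{s\Theta})=0\qquad\text{for all }r.$$
Here $\zeta_1,\zeta_2\in[0,b]$ have laws proportional to $\eta_b$ and $U|_{[0,b]}$, $\Theta$ is uniform on $[0,1]$, and these variables and $\widehat H$ are independent.

Let $b,s\downarrow0$. Then $D_tf(r)=0$ whenever $f$ is continuous at $r$ and $r+t$. By monotonicity, $f(r)=f(0)e^{-\alpha r}$ for all $r$. We have proved that
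$$\frac{\overline\Pi(x+r)}{\psi(x)}-\ell(x)e^{-\alpha r}\longrightarrow0\qquad\text{for every }r\in\mathbb R,\tag{14}$$
which contains (6).

In the Cramér case, Theorem 3(ii) also gives $\overline F_1=o(\psi)$. Since $\overline F_1(x)\ge U[0,1]\,\widehat U[0,1]\,\overline\Pi(x+1)$, we get $\ell(x)\to0$. Conversely, $\ell(x)\to0$ plainly implies (6). □

COROLLARY 5. *The statements of Theorem 2 hold in each of the following situations.*

(i) *$\overline\Pi\in\mathcal L^{(\gamma)}$ for some $\gamma\ge0$.*

(ii) *The Cramér case holds and, for some $C$ and all large $x$, $e^{\alpha x}\overline\Pi(x)\le Ce^{\alpha y}\overline\Pi(y)$ whenever $x/2\le y\le x$.*

PROOF. (i) Since $\ell$ is bounded, $\gamma\ge\alpha$. If $\gamma=\alpha$, then $D_t\overline\Pi=o(\overline\Pi)=o(\psi)$. If $\gamma>\alpha$, then $\overline\Pi=o(\psi)$, because $\psi(x)=e^{-\alpha x+o(x)}$.

(ii) By (1) with $u=1$, there is $C'>0$ such that
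$$\psi(x)\ge\widehat U[0,1]\int_{[2,x/2]}\overline\Pi(x+2-\theta)U(d\theta)\ge C'\,\overline\Pi(x)\int_{[2,x/2]}e^{\alpha\theta}U(d\theta).$$
The last integral tends to infinity because $\beta=0$. □

It is natural to ask for a criterion involving only $\Pi_X$ and $\alpha$. The next example shows that none exists. Taking $r^*=1$ in it also shows that Cramér's condition alone does not produce a limit.

EXAMPLE 6 (Dependence on the drift). Fix $r^*\ge1$. We construct a finite measure $\Pi$ on $(0,\infty)$ with the following property. Let $X$ be compound Poisson with Lévy measure $\Pi$, minus a drift of rate $r\ge1$. Then $\alpha=1$, and $r=1$ is the Cramér case. The overshoot converges for $1\le r<r^*$, but not for $r=r^*$.

For such processes, $\log Ee^{\theta X_1}=\theta(\int_0^\infty e^{\theta y}\overline\Pi(y)dy-r)$. Also, $M$ is a geometric sum with $F(dy)=r^{-1}\overline\Pi(y)dy$, and $\psi$ increases with $\Pi$ and decreases with $r$. Call $\int_0^\infty e^y\overline\Pi(y)dy$ the *weight* of $\Pi$. We build
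$$\Pi=\sum_{k\ge1}(\pi_k+m_k\delta_{x_k})$$
inductively, starting from $m_0=1$.

Suppose that the first $k-1$ terms have weight $1-d_k<1$. Put $\lambda_k=2^{-k}m_{k-1}$ and $\overline\pi_k(y)=\frac12d_k\lambda_ke^{-(1+\lambda_k)y}$, which has weight $d_k/2$. Let $\Pi^{(k)}$ be the sum of $\pi_k$ and the first $k-1$ terms, and let $\psi^{(k)}_r$ be its passage probability. The exponent $\gamma_k(r)$ of $\psi^{(k)}_r$ solves $\int_0^\infty e^{\gamma y}\overline{\Pi^{(k)}}(y)dy=r$. It exceeds $1$ and is strictly increasing in $r$.

Put $m_k=e^{-\gamma_k(r^*)x_k}$. Choose $x_k\ge k$ so large that the atom has weight at most $d_k/4$ and
$$m_kx_k\le\lambda_k,\qquad m_kx_k^2\le1,\qquad m_k\le2^{-k}\psi_r^{(k)}(x_k)\quad\text{for }1\le r\le r^*-1/k.$$
The total weight is $1$ and $\lambda_k\to0$. So $\alpha=1$ for all $r\ge1$, with the Cramér case at $r=1$.

Let $r<r^*$. The tail $\sum_k\overline\pi_k$ lies in $\mathcal L^{(1)}$ and is $O(\psi)$. For large $x$, the atoms contribute at most $\psi(x)\sum_{k:x_k>x}2^{-k}=o(\psi(x))$ to $\overline\Pi(x)$. So (6) holds.

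Let $r=r^*$. Split $F=F'+F''+F'''$, the parts coming from $\Pi^{(k)}$, from the atom at $x_k$ and from the later terms. Then $F''$ has density at most $m_k$ on $[0,x_k]$ and vanishes elsewhere, while $F'''$ has mass at most $2m_k$. Classify the summands of $M$ in the same way. The contributions to $\psi(x_k)$ are bounded as follows:

- only summands from $F'$: at most $\psi^{(k)}_{r^*}(x_k)\le m_k$;
- one from $F''$ and the rest from $F'$: at most $m_k\int y\,V^2(dy)$;
- at least two from $F''$: at most $(m_kx_k)^2(1-p)^{-3}$;
- at least one from $F'''$: at most $2m_k(1-p)^{-2}$.

Thus $\psi(x_k)=O(m_k)$. But (14) would imply $\Pi\{x\}=o(\psi(x))$, so the overshoot does not converge.

**5. The asymptotic behavior of undershoots.** In this section $\alpha>0$ and (6) holds. We measure the last maximum first from the barrier and then from the origin. The first theorem extends [4, Theorem 10], and the corresponding limits in [8, 11], to every process with a proper limiting overshoot.

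THEOREM 7. *Under $P^{(x)}$, the law of $(T_x,Z_x,O_x,Y_x)$ converges weakly on $[0,\infty)^3\times[0,\infty]$ to*
$$\begin{aligned}&\frac{\alpha c}q\,\delta_{(0,0,0,0)}+\frac\alpha qe^{\alpha y}dy\;\widehat{\mathcal U}(dz,dt)\,\Pi_X(y+z+du)\\&\qquad+\beta\,\widehat\kappa(\alpha)e^{-\alpha z}\,\widehat{\mathcal U}(dz,dt)\,\alpha e^{-\alpha u}du\;\delta_\infty(dy),\end{aligned}\tag{15}$$
*where $u>0$ in the last two terms.*

PROOF. *Step* 1. By Theorem 2(ii), $U(x-dy)/\psi(x)$ converges weakly to $q^{-1}\alpha e^{\alpha y}dy$ on compact intervals. For bounded continuous $\phi$, the function
$$y\mapsto\int\widehat{\mathcal U}(dz,dt)\int_{u>0}\phi(t,z,u,y)\,\Pi_X(y+z+du)$$
is bounded on $[\varepsilon,K]$ and continuous except at atoms of $\Pi_H$, by (2). So (1) gives convergence to the second term of (15) on $\{\varepsilon<Y_x\le K\}$.

Next, for $\gamma>0$, (1), (2) and the inequality in (3) give
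$$P^{(x)}\bigl(Y_x\le\varepsilon,\ \max(T_x,Z_x,O_x)>\gamma\bigr)\le\frac{U[x-\varepsilon,x]}{\psi(x)}\Bigl(\int_{\{t>\gamma\}}\overline\Pi(z)\,\widehat{\mathcal U}(dz,dt)+2\overline\Pi_H(\gamma)\Bigr).$$
The right side tends to $0$ as $x\to\infty$ and then $\varepsilon\downarrow0$.

*Step* 2. Subtracting the limits of Step 1 from (7), we obtain, for $u>0$,
$$\lim_{x\to\infty}P^{(x)}(Y_x>K,O_x>u)=\beta e^{-\alpha u}+\frac\alpha q\int_K^\infty e^{\alpha y}\,\overline\Pi_H(y+u)\,dy.\tag{16}$$
For $K>1$ this also holds at $u=0$, because (1) gives $P(Y_x>K)=P(Y_{x-1}>K-1,O_{x-1}>1)$.

Choose $K(x)\to\infty$ so slowly that $P^{(x)}(Y_x>K(x),O_x>u)\to\beta e^{-\alpha u}$ for all $u\ge0$. By (1),
$$P^{(x)}(Y_x>K(x),T_x\in dt,Z_x\in dz,O_x>u)=\widehat{\mathcal U}(dz,dt)\,\Lambda_x(z+u),$$
where $\Lambda_x(v)=\psi(x)^{-1}\int_{[0,x-K(x))}\overline\Pi(x-\theta+v)U(d\theta)$ is nonincreasing. Since $1\ge\widehat U\Lambda_x(u)\to\beta e^{-\alpha u}$, (3) gives
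$$\frac1s\int_0^sE\Lambda_x(u+\widehat H_r)\,dr\longrightarrow\beta e^{-\alpha u}\,\frac{1-e^{-s\widehat\kappa(\alpha)}}s.$$
The left side lies between $P(\widehat H_s\le\varepsilon)\Lambda_x(u+\varepsilon)$ and $\Lambda_x(u)$. Letting $s\downarrow0$ and then $\varepsilon\downarrow0$, we find that $\Lambda_x(v)\to\beta\widehat\kappa(\alpha)e^{-\alpha v}$ for $v>0$.

By Scheffé's lemma, $\Lambda_x(z+u)$ converges in $L^1(\widehat{\mathcal U})$ for each $u>0$. The total mass on $\{Y_x>K(x)\}$ tends to $\beta$, so this event produces the third term of (15).

*Step* 3. By (16), the event $\{K<Y_x\le K(x)\}$ is negligible as $x\to\infty$ and then $K\to\infty$. The mass not yet accounted for is
$$1-\beta-\frac\alpha q\int_0^\infty e^{\alpha y}\,\overline\Pi_H(y)\,dy=\frac{\alpha c}q.$$
It lies on $\{Y_x\le\varepsilon\}$ for every $\varepsilon>0$, and by Step 1 it concentrates at the origin. □

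The second theorem extends [4, Theorem 11]. It also shows that the hypothesis of convolution equivalence made there is necessary for the limit to exist.

THEOREM 8. *Suppose also that $\beta>0$, and put $\ell^*=q\beta^2\widehat\kappa(\alpha)$.*

(i) *For fixed $K>0$ and $u\ge0$, the signed measure*
$$\begin{aligned}&P^{(x)}(G_x\in ds,T_x\in dt,\overline X_{\tau_x-}\in d\theta,Z_x\in dz,O_x>u)\\&\qquad-\ell(x)e^{\alpha(\theta-z-u)}\,\mathcal U(d\theta,ds)\,\widehat{\mathcal U}(dz,dt),\end{aligned}$$
*restricted to $\{\theta\le K\}$, tends to zero in total variation.*

(ii) *We have $\limsup_{x\to\infty}\ell(x)=\ell^*$, and*
$$\lim_{K\to\infty}\limsup_{x\to\infty}\Bigl|P^{(x)}(K<\overline X_{\tau_x-}<x-K)-\beta\Bigl(1-\frac{\ell(x)}{\ell^*}\Bigr)\Bigr|=0.$$

(iii) *The following are equivalent, where convergence in law is under $P^{(x)}$ and on $[0,\infty]$:*

- (a) *$\overline X_{\tau_x-}$ converges in law;*
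- (b) *$\tau_x$ converges in law;*
- (c) *$\ell(x)$ converges;*
- (d) $\overline\Pi\in\mathcal S^{(\alpha)}$.

PROOF. (i) Since $\ell$ is bounded and $\psi\in\mathcal L^{(\alpha)}$, we have $\overline\Pi(x+r)/\psi(x)\le C_Ke^{-\alpha r/2}$ for all $r\ge-K$ and large $x$. Now use (1), (14) and dominated convergence. The same argument, applied to (2), gives
$$\overline\Pi_H(x)/\psi(x)=\ell(x)/\widehat\kappa(\alpha)+o(1).\tag{17}$$

(ii) By (i),
$$P^{(x)}(\overline X_{\tau_x-}\le K)=\frac{\ell(x)}{\widehat\kappa(\alpha)}\int_{[0,K]}e^{\alpha\theta}U(d\theta)+o(1),\tag{18}$$
and the integral increases to $1/(q\beta)$. Subtracting (18) from (16) with $u=0$ proves the double limit. It follows that $\limsup\ell\le\ell^*$.

For the reverse inequality, put
$$m_K(x)=\frac1{\psi(x)}\int_{(K,x-K]}\psi(x-\theta)P(M\in d\theta).$$
If $M'$ is an independent copy of $M$, then for fixed $K$,
$$\frac{P(M+M'>x)}{\psi(x)}=2E[e^{\alpha M};M\le K]+m_K(x)+e^{\alpha K}\psi(K)+o(1).\tag{19}$$
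Foss and Korshunov [6, Theorem 2] proved that, when the tail of $M$ is in $\mathcal L^{(\alpha)}$, the left side has lower limit $2Ee^{\alpha M}$. Along a sequence $x_n$ attaining this limit, $\lim_K\lim_nm_K(x_n)=0$. By (1),
$$P^{(x)}(K<\overline X_{\tau_x-}<x-K)=\frac1{\psi(x)}\int_{(K,x-K)}\overline\Pi_H(x-\theta)U(d\theta),\tag{20}$$
which is at most $Cm_K(x)$ by (17). Hence $\ell(x_n)\to\ell^*$.

(iii) The equivalence of (a) and (c) follows from (18). That (d) implies (c) is proved in [12]; see [4, equation (4)]. That (d) implies (b) is proved in [10].

Suppose that (c) holds. Then $\ell\to\ell^*$ by (ii), so (20) vanishes as $x\to\infty$ and then $K\to\infty$. By (17), $\overline\Pi_H$ is now comparable to $\psi$, so $m_K(x)$ vanishes in the same sense. By (19), $\psi\in\mathcal S^{(\alpha)}$. Since $\overline\Pi\sim\ell^*\psi$, (d) follows.

Finally, suppose that (b) holds. Recall the decomposition $X=X^0+J$. Let $i_t$ and $s_t$ be the infimum and supremum of $X^0$ on $[0,t]$, where $t\le1$. Conditioning on the number of jumps of $J$ gives
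$$te^{-t\overline\Pi(1)}E\,\overline\Pi_1(x-i_t)\le P(\overline X_t>x)\le P(s_t>x)+\sum_{k\ge1}\frac{t^k}{k!}E\,\overline{\Pi_1^k}(x-s_t).$$
The jumps of $X^0$ are bounded above, so $s_1$ has all exponential moments. Hence $P(s_t>x)=o(\psi(x))$ and $E[1/\psi(s_1)]<\infty$. By (4) and (5),
$$\overline{\Pi_1^k}(x-s_t)\le C^k\psi(x)/\psi(s_1).$$
Divide by $\psi(x)$ and use (14) and dominated convergence. As $x\to\infty$,
$$te^{-t\overline\Pi(1)}\ell(x)Ee^{\alpha i_t}+o(1)\le P^{(x)}(\overline X_t>x)\le t\ell(x)Ee^{\alpha s_t}+C't^2+o(1).$$
By (b), the middle term converges for all but countably many $t$. Divide by $t$ and let $t\downarrow0$ through such values. This gives $\limsup\ell\le\liminf\ell$, which is (c). □

We end with some consequences of these theorems and with their limitations.

*Three kinds of passage.* In [4], passage is asymptotically of two kinds: the last maximum is either near the barrier or near the origin. When $\beta>0$, Theorems 7 and 8 give these the probabilities $1-\beta$ and $\beta\ell(x)/\ell^*$. The remaining probability $\beta(1-\ell(x)/\ell^*)$ belongs to a third kind, in which the process first climbs arbitrarily high and then crosses by an arbitrarily large jump. This kind disappears in the limit if and only if $\overline\Pi\in\mathcal S^{(\alpha)}$. Otherwise the probabilities of the last two kinds oscillate, while their sum converges and both produce the same exponential overshoot. This happens in Example 6 for $1<r<r^*$, since Corollary 5(i) shows that there $\overline\Pi\notin\mathcal L^{(1)}$.

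*The whole quintuple.* In the Cramér case, Fatou's lemma gives
$$\limsup_{x\to\infty}P^{(x)}(\tau_x\le t)=1-\liminf_{x\to\infty}\frac{E[\psi(x-X_t);\tau_x>t]}{\psi(x)}\le1-Ee^{\alpha X_t}=0.$$
Since $T_x$ is tight, $G_x\to\infty$ in probability. So in the Cramér case, all five variables in (1) converge jointly on $[0,\infty]^5$ if and only if $\overline\Pi=o(\psi)$. If $\alpha,\beta>0$, Theorem 8(iii) shows that they cannot do so unless $\overline\Pi\in\mathcal S^{(\alpha)}$.

*Insurance risk processes.* When $-X$ is the surplus of an insurer, $O_x$ is the deficit at ruin from initial capital $x$. By Corollary 5(i), it has a limit law whenever the claims have a tail in some $\mathcal L^{(\gamma)}$ with $\gamma>0$. This includes the boundary case of the tempered stable family in [11, Section 7], which is covered by neither set of hypotheses used there. Example 6 shows that, for irregular claims, raising the premium rate can destroy the limit.

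*Cases not treated.* When $\alpha=0$, Theorem 2 decides whether the overshoot escapes to infinity, but says nothing about limits after rescaling. For lattice processes we have proved only the discrete form of Theorem 3 and Corollary 4.
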